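\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mce}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Shimorin's conjecture]{A proof of Shimorin's conjecture on the Beurling-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimorin proved that each shift-invariant subspace of the Bergman space $A^2_\alpha$ is generated by its wandering subspace when $-1<\alpha\leq 1$, and conjectured that $\alpha=1$ is the critical value. We prove this in a stronger form: every weighted Hardy space in which such a theorem holds is contained in $A^2_1$. The obstruction is a finite set whose extremal function has extraneous zeros. We find such sets also in $A^p_\alpha$ for all $1<p<\infty$ and $\alpha>1$, and we show that the theorem fails in $A^2_\alpha$, $\alpha>1$, even for subspaces without common zeros. The method resembles that of the counterexample to the Weak Shanks Conjecture in \cite{BKS}, with the roles of the Hardy and Bergman spaces exchanged.
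\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Beurling's theorem \cite{Be} says that a closed subspace $\mcm$ of the Hardy space $H^2$ which is invariant under multiplication by $z$ can be recovered from its \emph{wandering subspace} $\mcm\ominus z\mcm$. In this form the statement makes sense in many other spaces on the unit disk $\D$. By a \emph{weight} we mean a sequence $\omega=\{\omega_n\}_{n\geq0}$ of positive numbers with $\omega_{n+1}/\omega_n\to1$. The weighted Hardy space $H^2_\omega$ consists of the holomorphic functions $F(z)=\sum \widehat F(n)z^n$ on $\D$ with
\[\|F\|_\omega^2=\sum_{n=0}^\infty \omega_n|\widehat F(n)|^2<\infty.\]
Write $[X]$ for the smallest closed invariant subspace containing $X$. We say that the \emph{Beurling-type theorem} holds in $H^2_\omega$ if
\[\mcm=[\mcm\ominus z\mcm]\]
for every closed invariant subspace $\mcm$. The main examples are the Bergman spaces $A^2_\alpha$, $\alpha>-1$, whose norm is that of $L^2(dA_\alpha)$, where $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$ and $dA$ is normalized area. Their weights are
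\begin{equation}\label{standard}
\omega_n=\binom{n+\alpha+1}{n}^{-1}\sim\Gamma(\alpha+2)\,n^{-\alpha-1}.
\end{equation}

The simplest test of the theorem comes from a finite set $Z\subset\D\setminus\{0\}$ and the subspace $I_Z$ of functions vanishing on it. The wandering subspace of $I_Z$ is spanned by the \emph{extremal function} $G_Z$, the element of $I_Z$ of least norm with $G_Z(0)=1$. A zero of $G_Z$ in $\D\setminus Z$ is called \emph{extraneous}. If there is one, then $G_Z$ does not generate $I_Z$.

In 1988, Richter \cite{Ri} proved the Beurling-type theorem for the Dirichlet space. In 1991, Hedenmalm \cite{He} showed that extremal functions in $A^2_0$ are contractive divisors without extraneous zeros, and Duren, Khavinson, Shapiro and Sundberg \cite{DKSS} extended this to other exponents. The full theorem for $A^2_0$ was obtained in 1996 by Aleman, Richter and Sundberg \cite{ARS}. Shimorin \cite{Sh1,Sh2} then proved that it holds in $A^2_\alpha$ for all $-1<\alpha\leq1$.

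In the opposite direction, Hedenmalm and Zhu \cite{HZ} had found in 1992 that contractive division fails for $\alpha>1$, and that a one-point set can have extraneous zeros when $\alpha>4$; see also \cite{NRW}. In 2004, Hedenmalm and Perdomo \cite{HP} met the same question in a problem on surfaces with prescribed curvature, and their numerical work with large sets $Z$ located extraneous zeros for $\alpha$ down to about $1.04$. The dependence of the theorem on the choice of an equivalent norm is studied in \cite{Se,GPS}. The expected answer for the standard scale is due to Shimorin (see \cite{Sh2,HP}).

\begin{conjecture}[Shimorin]\label{conj}
The Beurling-type theorem fails in $A^2_\alpha$ for every $\alpha>1$.
\end{conjecture}

We prove this, and we need no regularity or monotonicity of the weight.

\begin{theorem}\label{main}
Let $\omega$ be a weight such that
\begin{equation}\label{decay}
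\liminf_{n\to\infty}n^2\omega_n=0.
\end{equation}
For every $\ell\geq1$ there is a finite set $Z\subset\D\setminus\{0\}$ whose extremal function in $H^2_\omega$ has at least $\ell$ distinct extraneous zeros. In particular, $[I_Z\ominus zI_Z]$ has codimension at least $\ell$ in $I_Z$.
\end{theorem}

If \eqref{decay} fails, then $H^2_\omega\subset A^2_1$ by \eqref{standard}. Together with Shimorin's positive result, this gives the following.

\begin{corollary}\label{cor}
The space $A^2_1$ is the largest weighted Hardy space in which the Beurling-type theorem holds. In particular, Conjecture \ref{conj} is true.
\end{corollary}

The phenomenon is not tied to Hilbert spaces. Let $\nu$ be a rotation-invariant probability measure on $\D$ that is not supported in a smaller disk, and let $A^p(\nu)$ be the space of holomorphic functions in $L^p(\nu)$. Extremal functions are defined as before.

\begin{theorem}\label{mainp}
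Let $1<p<\infty$, and suppose that the moments $\omega_n=\int|z|^{2n}d\nu$ satisfy \eqref{decay}, as they do for $d\nu=dA_\alpha$ with $\alpha>1$. Then for every $\ell$ there is a finite set whose extremal function in $A^p(\nu)$ has at least $\ell$ extraneous zeros.
\end{theorem}

Nor can the Beurling-type theorem be saved by excluding common zeros.

\begin{theorem}\label{mainS}
For every $\alpha>1$ there is a singular inner function $S$ with finitely many atoms such that, in $A^2_\alpha$, the function spanning $[S]\ominus z[S]$ has a zero in $\D$.
\end{theorem}

Our problem is related to the theory of \emph{optimal polynomial approximants} (OPAs), the polynomials $p_n$ of degree at most $n$ minimizing $\|1-p_nf\|$ for a given $f$. In Bergman-type spaces, an OPA of degree one can vanish in $\D$ \cite{BKLSS}. B\'en\'eteau, Khavinson and Seco \cite{BKS} disproved the Weak Shanks Conjecture by locating a copy of a Bergman-type space inside the Hardy space of the bidisk, detecting such a zero there through an explicit inequality, and carrying it back by continuity; see \cite{BFP,NS} for later developments. Our argument has a similar shape, using copies of the Hardy space inside a Bergman-type space. The new difficulty is that an extremal function is a limit of products $p_nf$ as $n\to\infty$, so the zero has to survive in all degrees. The copy of $H^2$ gives enough freedom to make a polynomial of degree one optimal in every degree.

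Section \ref{prelim} outlines the argument and collects the elementary facts we use. Section \ref{core} reduces Theorem \ref{main} to an inequality for a polynomial with four terms, which is checked in Section \ref{check}. Theorems \ref{mainp} and \ref{mainS} are proved in Section \ref{other}, and Section \ref{further} lists some open questions.

\section{Preliminaries}\label{prelim}

\subsection{Outline of the argument}

Let $\T$ be the unit circle, with normalized length $m$. To a polynomial $k(z)=\sum k_jz^j$ with real coefficients we attach the Laurent polynomial
\begin{equation}\label{Bk}
\begin{split}
B_k(z)&=\|k\|_\omega^2+\sum_{n\geq1}\langle z^nk,k\rangle_\omega\,(z^n+z^{-n})\\
&=\|k\|_\omega^2+\sum_{i>j}k_ik_j\,\omega_i\,(z^{i-j}+z^{j-i}).
\end{split}
\end{equation}
It is real on $\T$ and on $(0,1)$. In $H^2$ we would have $B_k(z)=k(z)k(1/z)$, so $B_k$ would vanish at every zero of $k$. We look for the opposite behavior: a zero of $k$ at which $B_k$ is larger than anywhere on $\T$.

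Assume \eqref{decay}. Since $\omega_{n+1}/\omega_n\to1$, we can fix $N\geq2$ with
\begin{equation}\label{chooseN}
37N^2(\omega_N+\omega_{N+1})\leq\omega_1.
\end{equation}
Until the end of Section \ref{check}, we put
\begin{equation}\label{defk}
a=e^{-1/N},\qquad k(z)=(1+z)(1-ez^N),\qquad q_0(z)=1-\frac za.
\end{equation}
The point $a$ is a simple zero of $k$, so $h=k/q_0$ is a polynomial with $h(0)=1$ and $h(a)\neq0$. Our goal is the following statement.

\begin{claim}
Every neighborhood of $a$ contains an extraneous zero of $G_Z$ for some finite set $Z\subset\D\setminus\{0\}$.
\end{claim}

The set $Z$ will be the zero set in $\D$ of $h+tz^Mg$, for a suitable polynomial $g$ and large $t$ and $M$. The existence of $g$ rests on one inequality.

\begin{lemma}\label{ineq}
\[B_k(a)>\max_{\zeta\in\T}B_k(\zeta).\]
\end{lemma}

\subsection{Extremal functions and their zeros}

For any weight we have $\omega_n^{1/n}\to1$, so bounded subsets of $H^2_\omega$ are normal families. Multiplication by $z$ is bounded and bounded below. If $\mcm=I_Z$ with $0\notin Z$, or if $\mcm=[f]$ with $f(0)\neq0$, then $z\mcm=\{F\in\mcm:F(0)=0\}$. Hence $\mcm\ominus z\mcm$ is spanned by the element $G\in\mcm$ of least norm with $G(0)=1$, which we call the extremal function of $\mcm$.

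Evaluations at distinct points of $\D\setminus Z$ are linearly independent on $I_Z$. Thus the last assertion of Theorem \ref{main} follows from the first.

For $1<p<\infty$, the space $A^p(\nu)$ is a closed subspace of $L^p(\nu)$ with bounded point evaluations, because integral means increase with the radius. Extremal functions exist and are unique by uniform convexity. The moments of $\nu$ form a weight, since $\nu$ is not supported in a smaller disk.

\begin{lemma}\label{many}
It suffices to prove Theorems \ref{main} and \ref{mainp} for $\ell=1$.
\end{lemma}

\begin{proof}
The sequence $\omega'_n=\omega_{\ell n}$ is a weight satisfying \eqref{decay}. Let $Z'$ be a finite set whose extremal function $G_{Z'}$ in $H^2_{\omega'}$ has an extraneous zero $a'$, necessarily nonzero, and let $Z=\{z:z^\ell\in Z'\}$. By uniqueness, $G_Z$ is invariant under rotation by $2\pi/\ell$, so it is a function of $z^\ell$. As $\|F(z^\ell)\|_\omega=\|F\|_{\omega'}$, we get $G_Z(z)=G_{Z'}(z^\ell)$. All $\ell$-th roots of $a'$ are therefore extraneous zeros. In $A^p(\nu)$, argue in the same way with the image of $\nu$ under $z\mapsto z^\ell$.
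\end{proof}

In particular, the Claim implies Theorem \ref{main}.

\section{The core of the proof}\label{core}

In this section we deduce the Claim from Lemma \ref{ineq}. If $u$ and $v$ are polynomials, then $u$ is orthogonal to $z^Mv$ for large $M$, and $\omega_{M+n}/\omega_M\to1$ for each $n$. Therefore
\begin{equation}\label{copy}
\lim_{M\to\infty}\big\|u+\omega_M^{-1/2}z^Mv\big\|_\omega^2=\|u\|_\omega^2+\|v\|_{H^2}^2.
\end{equation}
In this sense $H^2_\omega$ contains asymptotically isometric copies of $H^2_\omega\oplus H^2$. Adding a block of high frequencies to adjust inner products is a familiar device in the study of Bergman invariant subspaces; compare \cite{ABFP,Bo}. We first produce the zero in the direct sum.

\begin{lemma}\label{model}
There is a polynomial $g$ without zeros in $\overline\D$ such that $q_0$ is the unique minimizer of
\[\mce(q)=\|qh\|_\omega^2+\|qg\|_{H^2}^2\in[0,\infty]\]
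among all holomorphic functions $q$ on $\D$ with $q(0)=1$.
\end{lemma}

\begin{proof}
The Laurent polynomial $T(z)=B_k(a)-B_k(z)$ has real coefficients, satisfies $T(1/z)=T(z)$, and is positive on $\T$ by Lemma \ref{ineq}. By the Fej\'er--Riesz theorem, $T(z)=u(z)u(1/z)$ for a real polynomial $u$ without zeros in $\overline\D$. Since $T(a)=0$ and $u(a)\neq0$, we have $u(1/a)=0$. Hence
\[g(z)=\frac{a\,u(z)}{1-az}\]
is a polynomial without zeros in $\overline\D$, and $|q_0g|^2=|u|^2=T$ on $\T$.

For $n\geq1$ let
\[c_n=\langle z^nh,q_0h\rangle_\omega+\langle z^ng,q_0g\rangle_{H^2}.\]
Since $z^n-z^{n+1}/a=z^nq_0$ and $q_0h=k$, the definition \eqref{Bk} gives
\[c_n-\frac{c_{n+1}}a=\langle z^nk,k\rangle_\omega+\int_\T\zeta^nT(\zeta)\,dm(\zeta)=0,\qquad n\geq1.\]
Moreover $c_n=0$ for large $n$, because $q_0h$ and $q_0g$ are polynomials. So $c_n=0$ for all $n\geq1$.

Now let $q=q_0+v$ with $v(0)=0$ and $\mce(q)<\infty$. The mixed term
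\[\langle vh,q_0h\rangle_\omega+\langle vg,q_0g\rangle_{H^2}\]
involves only finitely many Taylor coefficients of $v$, so it equals $\sum_{n\geq1}\widehat v(n)c_n=0$. Thus $\mce(q)=\mce(q_0)+\mce(v)$, and the lemma follows.
\end{proof}

To bring the zero back to $H^2_\omega$ we need more than \eqref{copy}, since the competitors in the extremal problem vary with $M$. We obtain the matching lower bound by taking $M$ to be the index of a maximal term of $\sum\rho^{2n}/\omega_n$.

\begin{proposition}\label{transfer}
There are polynomials $f_j$ with $f_j(0)=1$, whose zeros in $\D$ are simple and form sets $Z_j$, such that
\[f_j\to h\qquad\text{and}\qquad G_{Z_j}/f_j\to q_0\]
uniformly on compact subsets of $\D$.
\end{proposition}

\begin{proof}
Take radii $\rho_j\uparrow1$ and put
\[R_j^2=\max_{n\geq0}\frac{\rho_j^{2n}}{\omega_n}=\frac{\rho_j^{2M_j}}{\omega_{M_j}}.\]
The maximum exists because $\omega_n^{1/n}\to1$. Since $\inf\omega_n=0$, we have $R_j\to\infty$, and consequently $M_j\to\infty$. We may assume that all $M_j\geq1$.

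Choose $t_j>0$ with $t_j^2\omega_{M_j}\to1$, in such a way that $-t_j$ is not one of the finitely many critical values of the rational function $h/(z^{M_j}g)$. Let
\[f_j=h+t_jz^{M_j}g.\]
Then $f_j(0)=1$ and the zeros of $f_j$ in $\D$ are simple. Also $f_j\to h$ locally uniformly, since $t_j^{1/M_j}\to1$. Write $G_j=G_{Z_j}$. The quotient $Q_j=G_j/f_j$ is holomorphic in $\D$ and $Q_j(0)=1$.

The function $q_0f_j$ competes with $G_j$, so \eqref{copy} yields
\begin{equation}\label{upper}
\limsup_{j\to\infty}\|G_j\|_\omega^2\leq\mce(q_0).
\end{equation}

For the lower bound, fix an integer $J$ and a radius $s<1$. By the definition of $R_j$,
\[\frac1{R_j^2}\int_\T|G_j(\rho_j\zeta)|^2dm(\zeta)\leq\frac1{R_j^2}\sum_{n\leq J}|\widehat{G_j}(n)|^2+\sum_{n>J}\omega_n|\widehat{G_j}(n)|^2,\]
and the first term on the right tends to $0$ by \eqref{upper}. On the circle $|z|=\rho_j$ we have, uniformly,
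\[|f_j|\geq t_j\rho_j^{M_j}|g|-\|h\|_\infty\geq(1-o(1))R_j|g|,\]
because $|g|$ is bounded below on $\overline\D$. The integral means of $Q_jg$ increase with the radius, and $\rho_j>s$ for large $j$. Therefore
\begin{equation}\label{lower}
\sum_{n\leq J}\omega_n|\widehat{G_j}(n)|^2+(1-o(1))\int_\T|(Q_jg)(s\zeta)|^2dm(\zeta)\leq\|G_j\|_\omega^2+o(1).
\end{equation}

As $s$ is arbitrary, $\{Q_j\}$ is a normal family. Let $q$ be the limit of a subsequence. Then $q(0)=1$, and $G_j=Q_jf_j\to qh$ locally uniformly along this subsequence. From \eqref{upper} and \eqref{lower},
\[\sum_{n\leq J}\omega_n|\widehat{qh}(n)|^2+\int_\T|(qg)(s\zeta)|^2dm(\zeta)\leq\mce(q_0).\]
Letting $J\to\infty$ and $s\to1$ gives $\mce(q)\leq\mce(q_0)$. By Lemma \ref{model}, $q=q_0$. Hence the whole sequence $Q_j$ converges to $q_0$.
\end{proof}

\begin{proof}[Proof of the Claim]
Take a small closed disk in $\D$, centered at $a$, on which $h$ has no zeros. For large $j$ it contains no point of $Z_j$. By Hurwitz's theorem it contains a zero of $G_{Z_j}/f_j$, since $q_0(a)=0$. That point is an extraneous zero of $G_{Z_j}$.
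\end{proof}

\section{Checking the inequality}\label{check}

It remains to prove Lemma \ref{ineq}. Fix $\zeta=e^{i\theta}$ and put
\[D_n=a^n+a^{-n}-\zeta^n-\zeta^{-n}=2\cosh(n/N)-2\cos n\theta.\]
Then $D_n\geq0$ and $D_1\geq N^{-2}$. Since $N\geq2$, for $1\leq n\leq N+1$ we also have
\[D_n\leq2\cosh(3/2)+2<6.71.\]
The nonzero coefficients of $k$ are $k_0=k_1=1$ and $k_N=k_{N+1}=-e$. So the second sum in \eqref{Bk} has six terms, and
\begin{align*}
B_k(a)-B_k(\zeta)={}&(\omega_1+e^2\omega_{N+1})D_1\\
&-e\,\omega_N(D_{N-1}+D_N)-e\,\omega_{N+1}(D_N+D_{N+1}).
\end{align*}
As $2e\cdot6.71<37$, it follows from \eqref{chooseN} that
\[B_k(a)-B_k(\zeta)>\frac{\omega_1}{N^2}-37(\omega_N+\omega_{N+1})\geq0.\]
This proves Lemma \ref{ineq}, and with it Theorem \ref{main} and Corollary \ref{cor}.

\section{Other exponents and subspaces without zeros}\label{other}

\subsection{An integral form of the model}

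Let $p$ and $\nu$ be as in Theorem \ref{mainp}. For a positive continuous function $w$ on $\T$ and $F\in H^p$, let
\[\mce_w(F)=\int_\D|F|^pd\nu+\int_\T|F|^pw\,dm.\]
By the \emph{minimizer} of $\mce_w$ we mean its unique minimizer in $H^p$ subject to $F(0)=1$. The next result takes the place of Lemmas \ref{ineq} and \ref{model}.

\begin{proposition}\label{modelp}
There is a positive continuous $w$ such that the minimizer of $\mce_w$ is bounded and has a zero in $\D$.
\end{proposition}

\begin{proof}
All implied constants depend only on $p$. Let $N\geq2$, $a=e^{-1/N}$, and consider the Weierstrass factor
\[W(\xi)=(1-\xi)\exp\Big(\sum_{n=1}^{2N-1}\frac{\xi^n}n\Big).\]
Since $W'(\xi)=-\xi^{2N-1}\exp(\sum_{n<2N}\xi^n/n)$, the function $1-W$ has nonnegative Taylor coefficients and vanishes to order $2N$ at the origin. Also $\sum_{n<2N}e^{n/N}/n=\log N+O(1)$, so $W(1/a)=O(1)$. Thus $W(z/a)=1+O(|z|^{2N})$ on $\overline\D$. In this section we put
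\[k(z)=(1+z/2)^{2/p}\,W(z/a).\]
This function is holomorphic near $\overline\D$, satisfies $k(0)=1$, and its only zero in $\overline\D$ is a simple zero at $a$. Moreover,
\begin{equation}\label{kp}
|k(z)|^p=1+\tfrac14|z|^2+\re z+O(|z|^{2N}).
\end{equation}

Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ and
\[B(\zeta)=\int_\D P(z,\zeta)|k(z)|^pd\nu(z),\qquad\zeta\in\T.\]
Integrating first over circles, we see that $B$ is continuous and that
\begin{equation}\label{Bp}
B(\zeta)=1+\tfrac14\omega_1+\omega_1\re\zeta+O(\omega_N).
\end{equation}

Next let
\[\Phi(z)=\frac{(1-a^2)z}{(z-a)(1-az)}.\]
We have $\Phi(0)=0$, $\Phi'(0)=a-1/a$, and $\Phi=P(a,\cdot)$ on $\T$. With $\varphi(z)=(z-a)/(1-az)$,
\[|\varphi(z)\Phi(z)|\leq\frac{1-a^2}{|1-az|^2},\]
and the right-hand side has mean at most $1$ on each circle $|z|=r<1$. We assert that
\begin{equation}\label{Phimean}
\int_\T\Phi(r\zeta)|k(r\zeta)|^pdm(\zeta)=\tfrac12(a-1/a)r^2+O(r^{2N}),\qquad0\leq r<1.
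\end{equation}
If $r\leq a^2$, then $|\varphi|\geq a/3$ on $|z|=r$. So $|\Phi|$ has bounded mean there, and \eqref{Phimean} follows from \eqref{kp}. If $r>a^2$, then $r^{2N}>e^{-4}$, and it is enough to know that the integral is $O(1)$. This holds because $|k|^p=O(|\varphi|)$ by the Schwarz lemma.

The number
\[c=\int_\T\Phi B\,dm-\int_\D\Phi|k|^pd\nu\]
is real, by symmetry under conjugation. By \eqref{Bp} and \eqref{Phimean},
\[c=1+\tfrac14\omega_1+\omega_1\cosh(1/N)+O(\omega_N).\]
Hence $c-\max B\geq\omega_1/(2N^2)-O(\omega_N)$, and by \eqref{decay} we can fix $N$ so that $c>\max B$. Set $w=(c-B)/|k|^p$ on $\T$, and
\[d\mu=|k|^pd\nu+(c-B)\,dm.\]

The Poisson formula and Fubini's theorem give $\int\psi\,d\mu=c\,\psi(0)$ for every $\psi\in H^p$. In particular, the positive measure $\mu$ has mass $c$. The definition of $c$ gives $\int\Phi\,d\mu=0$. If $F\in H^p$ and $F(0)=1$, then $F/k$ is the sum of a multiple of $\Phi$ and a function $\psi\in H^p$ with $\psi(0)=1$. Therefore $\int(F/k)\,d\mu=c$, and by H\"older's inequality
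\[\mce_w(F)=\int|F/k|^pd\mu\geq c,\]
with equality exactly when $F=k$. So $k$ is the minimizer, and $k(a)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mainp}}

Take $w$ and its minimizer $k$ from Proposition \ref{modelp}. Let $g$ be the outer function with $|g|^p=w$ on $\T$; both $g$ and $1/g$ are bounded. Choose $t_M>0$ so that the mass of
\[d\nu_M=t_M^p|z|^{Mp}d\nu\]
tends to $1$, and so that $f_M=1+t_Mz^Mg$ has only simple zeros. The second requirement excludes at most countably many values of $t_M$. Since $\nu$ is not supported in a smaller disk, $t_Mr^M\to0$ for every $r<1$. Thus $f_M\to1$ locally uniformly.

For fixed $R$, dominated convergence gives $\nu_M(\{t_M|z|^M\leq R\})\to0$. Letting $R$ grow slowly with $M$, we find radii $r_M<1$ with $r_M\to1$ and
\[t_Mr_M^M\to\infty,\qquad\nu_M(\{|z|\leq r_M\})\to0.\]
On $\{|z|>r_M\}$ we have $|f_M|=(1+o(1))\,t_M|z^Mg|$ uniformly. So for large $M$ the zeros of $f_M$ form a finite set. Let $G_M=Q_Mf_M$ be its extremal function. On $\{|z|\leq r_M\}$, the $L^p(\nu)$ norm of $f_M-1$ tends to $0$. Splitting the integral at $|z|=r_M$, we get
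\[\limsup_{M\to\infty}\int_\D|G_M|^pd\nu\leq\lim_{M\to\infty}\int_\D|kf_M|^pd\nu=\mce_w(k).\]
On the other hand, for fixed $s<1$, the monotonicity of integral means gives
\[\int_\D|G_M|^pd\nu\geq\int_{|z|\leq s}|Q_Mf_M|^pd\nu+(1-o(1))\int_\T|(Q_Mg)(s\zeta)|^pdm(\zeta).\]
Hence $\{Q_M\}$ is a normal family, and each limit point $q$ satisfies $q\in H^p$, $q(0)=1$ and $\mce_w(q)\leq\mce_w(k)$. It follows that $Q_M\to k$. By Hurwitz's theorem, for large $M$ the function $G_M$ has a zero near the zero of $k$, where $f_M$ does not vanish. Lemma \ref{many} completes the proof. \qed

\subsection{Proof of Theorem \ref{mainS}}

Now $p=2$, $d\nu=dA_\alpha$, and $\omega$ is given by \eqref{standard}. Put $\beta=\alpha+1$ and take $w$ from Proposition \ref{modelp}. We shall realize the same model by means of singular inner functions.

\smallskip
\noindent\emph{Step 1: adjusting $w$.}
Suppose that $(1-\varepsilon)w\leq\tilde w\leq(1+\varepsilon)w$. The corresponding minimizers $k$ and $\tilde k$ satisfy
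\[\mce_w(\tilde k-k)=\mce_w(\tilde k)-\mce_w(k)\leq\frac{2\varepsilon}{1-\varepsilon}\,\mce_w(k).\]
So $\tilde k$ still has a zero in $\D$ if $\varepsilon$ is small.

For a Blaschke product $b$ with zeros $a_1,\dots,a_d$ we have $|b'|=\sum_iP(a_i,\cdot)$ on $\T$. Every positive continuous function $v$ of mean $1$ is a uniform limit of functions $|b'|/d$ with $b(0)=0$. Indeed, first replace $v$ by $\int P(r\eta,\cdot)v(\eta)\,dm(\eta)$ with $r$ near $1$, then replace $v\,dm$ by an average of many point masses, and finally add one zero at the origin. Applying this to a multiple of $w^{-1/\beta}$, we may assume that
\[w=\gamma|b'|^{-\beta},\]
where $\gamma>0$ and $b$ is a finite Blaschke product with $b(0)=0$. We keep the name $k$ for the minimizer, which has a zero in $\D$, and we write $E=\mce_w(k)$.

\smallskip
\noindent\emph{Step 2: the function $S$.}
Let $\sigma_L(\xi)=\exp\big(-L\frac{1+\xi}{1-\xi}\big)$, and let $X_L$ be the set of $\phi\in\sigma_LH^2$ with $\phi(0)=1$. The disk
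\[\Omega=\{\xi:1-|\xi|^2>\tfrac12|1-\xi|^2\}\]
contains $0$, and $|\sigma_L|=e^{-L/2}$ on $\partial\Omega\setminus\{1\}$. For $\phi\in X_L$, the function $(1-\xi)^{\alpha+2}\phi/\sigma_L$ tends to $0$ as $\xi\to1$ in $\Omega$, because $\phi/\sigma_L\in H^2$. The maximum principle on $\Omega$ and the bound $|\phi(\xi)|\leq\|\phi\|_\omega(1-|\xi|^2)^{-(\alpha+2)/2}$ now give
\[e^L\leq2^{(\alpha+2)/2}e^{L/2}\|\phi\|_\omega.\]
Consequently
\[\Lambda_L=\inf_{\phi\in X_L}\sum_{n\geq1}n^{-\beta}|\widehat\phi(n)|^2\longrightarrow\infty\qquad(L\to\infty).\]
Choose integers $M=M(L)\to\infty$ with $\Gamma(\beta+1)M^{-\beta}\Lambda_L\to\gamma$. By \eqref{standard},
\begin{equation}\label{cell}
\inf_{\phi\in X_L}\sum_{n\geq1}\omega_{Mn}|\widehat\phi(n)|^2\longrightarrow\gamma.
\end{equation}
The function $S_L=\sigma_L\circ b^M$ is a singular inner function with finitely many atoms. Let $G_L$ be the extremal function of $[S_L]$. By Hurwitz's theorem, it suffices to show that $G_L\to k$ locally uniformly as $L\to\infty$.

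\smallskip
\noindent\emph{Step 3: a change of variables.}
Fix $r_0\in(0,1)$ so that $b'\neq0$ on $K=\{z\in\overline\D:|b(z)|\geq r_0\}$. The function
\[\kappa(z)=\frac1{|b'(z)|^2}\Big(\frac{1-|z|^2}{1-|b(z)|^2}\Big)^\alpha\]
extends to a positive continuous function on $K$, equal to $|b'|^{-\beta-1}$ on $\T$. Write
\[\Sigma u(\xi)=\frac1M\sum_{b(z)^M=\xi}u(z).\]
Substituting $\eta=b(z)$ and averaging over rotations of $\eta$ by $M$-th roots of unity, we obtain, for $u\geq0$ and $r_0\leq r<1$,
\begin{equation}\label{change}
\int_{|b|>r}u\,dA_\alpha=\int_{|\eta|>r}\Sigma(u\kappa)(\eta^M)\,dA_\alpha(\eta).
\end{equation}
If $u$ is continuous on $K$, then $\Sigma u(\eta^M)$ is a Riemann sum for $\frac1{2\pi}\int u\,d\arg b$ over the curve $|b|=|\eta|$. Therefore, given $\varepsilon>0$, for all $r$ close to $1$ and all large $M$,
\begin{equation}\label{riemann}
\Big|\Sigma u(\eta^M)-\int_\T u\,|b'|\,dm\Big|<\varepsilon,\qquad r<|\eta|<1.
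\end{equation}

\smallskip
\noindent\emph{Step 4: the upper bound.}
By \eqref{cell}, there are $1+\psi_L\in X_L$ with $\|\psi_L(z^M)\|_\omega^2\to\gamma$. Let $q$ be a polynomial with $q(0)=1$. The function $q+q\,\psi_L(b^M)$ lies in $S_LH^2\subset[S_L]$ and equals $1$ at the origin.

On $\{|b|\leq r\}$, the Cauchy--Schwarz inequality bounds $|\psi_L(b^M)|^2$ by a constant times $\sum_{n\geq M}r^{2n}/\omega_n$, which tends to $0$. On $\{|b|>r\}$ we use \eqref{change}, and \eqref{riemann} with $u=|q|^2\kappa$. Together these give
\[\limsup_{L\to\infty}\|q\,\psi_L(b^M)\|_\omega^2\leq\gamma\int_\T|q|^2|b'|^{-\beta}dm=\int_\T|q|^2w\,dm,\]
and they show that $q\,\psi_L(b^M)\to0$ weakly. Hence $\limsup\|G_L\|_\omega^2\leq\mce_w(q)$. Polynomials are dense in $H^2$, so
\begin{equation}\label{upperS}
\limsup_{L\to\infty}\|G_L\|_\omega^2\leq E.
\end{equation}

\smallskip
\noindent\emph{Step 5: the lower bound.}
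Fix a Laurent polynomial $v$. The finite sum $\lambda_v(F)=\sum_{n\geq0}\widehat F(n)\widehat v(-n)$ is defined for every holomorphic $F$ on $\D$, and equals $\int_\T Fv\,dm$ when $F\in H^2$. For bounded $F$ put
\[\phi_F(\xi)=\int_\T\frac{Fv}{1-\xi\overline b^{\,M}}\,dm,\qquad\xi\in\D.\]
Then $\phi_F(0)=\lambda_v(F)$, and $\phi_F\in H^2$ because the powers of $b^M$ are orthonormal. For large $M$ the function $vb^M/z$ is holomorphic in $\D$, and the residue theorem gives, for all but finitely many $\xi$,
\begin{equation}\label{residue}
\phi_F(\xi)=\Sigma\Big(\frac{Fvb}{zb'}\Big)(\xi).
\end{equation}

Let $F=S_Lq$ with $q$ a polynomial. Since $S_L=\sigma_L(\xi)$ wherever $b^M=\xi$, formula \eqref{residue} shows that $\phi_F=\sigma_L\phi_q\in\sigma_LH^2$. For fixed $r<1$, it follows from \eqref{cell} that
\begin{align*}
\int_{|\eta|>r}|\phi_F(\eta^M)|^2dA_\alpha(\eta)&\geq\sum_{n\geq1}(\omega_{Mn}-r^{2Mn})|\widehat{\phi_F}(n)|^2\\
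&\geq(\gamma-o(1))|\lambda_v(F)|^2,
\end{align*}
where $o(1)$ does not depend on $F$. On the other hand, \eqref{residue} and the Cauchy--Schwarz inequality give
\[|\phi_F|^2\leq\Sigma\big(|F|^2\kappa\big)\cdot\Sigma\Big(\frac1\kappa\Big|\frac{vb}{zb'}\Big|^2\Big)\]
at the points $\eta^M$ with $|\eta|>r_0$. Apply \eqref{change} to the first factor and \eqref{riemann} to the second. Given $\varepsilon>0$, for every $r$ close enough to $1$ we obtain, as $L\to\infty$,
\begin{equation}\label{lowerS}
(\gamma-o(1))|\lambda_v(F)|^2\leq\Big(\int_\T|v|^2|b'|^\beta dm+\varepsilon\Big)\int_{|b|>r}|F|^2dA_\alpha.
\end{equation}
By continuity, this holds for all $F\in[S_L]$, and in particular for $F=G_L$.

By \eqref{upperS}, every sequence $L\to\infty$ has a subsequence along which $G_L$ converges locally uniformly to some $G$ with $G(0)=1$. Along it,
\[\limsup\int_{|b|>r}|G_L|^2dA_\alpha\leq E-\int_{|b|\leq r}|G|^2dA_\alpha.\]
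Insert this in \eqref{lowerS}, and let $r\to1$ and $\varepsilon\to0$. The result is
\[|\lambda_v(G)|^2\leq\big(E-\|G\|_\omega^2\big)\int_\T|v|^2w^{-1}dm\]
for every Laurent polynomial $v$. By duality, $G\in H^2$ and $\int_\T|G|^2w\,dm\leq E-\|G\|_\omega^2$. This says that $\mce_w(G)\leq E$, so $G=k$. \qed

\begin{remark}
Let $f\in A^2_\alpha$ with $f(0)\neq0$, and let $G$ be the extremal function of $[f]$. The products $p_nf$ converge to the projection of $1$ onto $[f]$, so the OPAs $p_n$ converge locally uniformly to a nonzero multiple of $G/f$. For $\alpha\leq1$, Shimorin's theorem gives $[G]=[f]$. Then $G/f$ has no zeros, and the zeros of $p_n$ leave every compact subset of $\D$. Theorem \ref{mainS} shows that this is false for every $\alpha>1$, even when $f$ is bounded and has no zeros in $\D$.
\end{remark}

\section{Further work}\label{further}

Theorem \ref{main} determines how large a weighted Hardy space with a Beurling-type theorem can be, but it does not describe all such spaces. A size condition alone cannot do so. Sections \ref{core} and \ref{check} use only that $\inf\omega_n=0$ and that \eqref{chooseN} holds for one $N$, so lowering two consecutive weights of $A^2_0$ is enough to destroy the theorem. It would be interesting to know whether the absence of extraneous zeros for finite sets implies the Beurling-type theorem for all invariant subspaces, at least for decreasing weights.

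In $A^2_\alpha$ our zero lies at distance about $1/N$ from the circle, and \eqref{chooseN} forces $N$ to be exponentially large in $1/(\alpha-1)$ as $\alpha\downarrow1$. How close to the origin can an extraneous zero be for a given $\alpha$? How many points must $Z$ have? We also do not know whether a single extremal function can have infinitely many extraneous zeros for every $\alpha>1$.

Finally, our proof of Theorem \ref{mainp} relies on convexity, and all our arguments rely on rotation invariance. Does Theorem \ref{mainp} hold for $0<p<1$? Can $A^2_\alpha$, for some $\alpha>1$, be given an equivalent Hilbert norm in which the Beurling-type theorem holds? By Theorem \ref{main}, such a norm cannot come from a weight.

\begin{thebibliography}{99}

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, \emph{Beurling's theorem for the Bergman space}, Acta Math. \textbf{177} (1996), 275--310.

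\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, \emph{Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. \textbf{63} (1985), 369--404.

\bibitem{BKLSS} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco and B. Simanek, \emph{Zeros of optimal polynomial approximants: Jacobi matrices and Jentzsch-type theorems}, Rev. Mat. Iberoam. \textbf{35} (2019), 607--642.

\bibitem{BKS} C. B\'en\'eteau, D. Khavinson and D. Seco, \emph{A counterexample to the Weak Shanks Conjecture}, arXiv preprint, 2024.

\bibitem{BFP} A. Beslikas, C. Felder and D. T. Pfeffer, \emph{Optimal polynomial approximants vanishing arbitrarily close to the origin}, arXiv:2611.26723.

\bibitem{Be} A. Beurling, \emph{On two problems concerning linear transformations in Hilbert space}, Acta Math. \textbf{81} (1949), 239--255.

\bibitem{Bo} A. Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. \textbf{505} (1998), 23--44.

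\bibitem{DKSS} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, \emph{Contractive zero-divisors in Bergman spaces}, Pacific J. Math. \textbf{157} (1993), 37--56.

\bibitem{GPS} E. A. Gallardo-Guti\'errez, J. R. Partington and D. Seco, \emph{On the wandering property in Dirichlet spaces}, Integral Equations Operator Theory \textbf{92} (2020).

\bibitem{He} H. Hedenmalm, \emph{A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. \textbf{422} (1991), 45--68.

\bibitem{HP} H. Hedenmalm and Y. Perdomo, \emph{Mean value surfaces with prescribed curvature form}, J. Math. Pures Appl. \textbf{83} (2004), 1075--1107.

\bibitem{HZ} H. Hedenmalm and K. Zhu, \emph{On the failure of optimal factorization for certain weighted Bergman spaces}, Complex Variables Theory Appl. \textbf{19} (1992), 165--176.

\bibitem{NS} O. Nav\'io and D. Seco, \emph{Polynomial counterexamples to Shanks' conjecture in Dirichlet-type spaces over the bidisc}, arXiv:2609.37180.

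\bibitem{NRW} M. T. Nowak, R. Rososzczuk and M. Wo{\l}oszkiewicz-Cyll, \emph{Extremal functions in weighted Bergman spaces}, Complex Var. Elliptic Equ. \textbf{62} (2017), 98--109.

\bibitem{Ri} S. Richter, \emph{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. \textbf{386} (1988), 205--220.

\bibitem{Se} D. Seco, \emph{A $z^k$-invariant subspace without the wandering property}, J. Math. Anal. Appl. \textbf{472} (2019), 1377--1400.

\bibitem{Sh1} S. Shimorin, \emph{Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. \textbf{531} (2001), 147--189.

\bibitem{Sh2} S. Shimorin, \emph{On Beurling-type theorems in weighted $l^2$ and Bergman spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1777--1787.

\end{thebibliography}

\end{document}
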